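\documentclass[preprint]{revtex4}
\usepackage{amssymb}
\usepackage[tbtags]{amsmath}

\begin{document}

\title{Dicke states of any filling from a single pass of a moving cavity bus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cavity that carries one photon along a string of $N$ trapped ions can leave them in a $W$ state. Here, we determine what the same single pass can do with $k\le N/2$ photons. Explicit trap positions give the Dicke state of $k$ excitations with infidelity $O(k^2N^{-2}\ln N)$. If no ion is driven beyond a $\pi$ pulse, the best fidelity tends to one exactly when $k\ll N/\sqrt{\ln N}$. At a fixed filling it decays as a power of $N$, whose exponent we find in closed form. Switching the phase of the coupling during each transit removes this limit. Asymptotically, four pulses per ion suffice at every filling. With $O(N)$ pulses of total area $O(\sqrt N)$, the same optimal orders as for the $W$ state, every Dicke state is reached with any inverse-polynomial error. Any symmetric state is reached, to a fixed error, with $O(N\ln N)$ pulses. Fluctuations and decay are also discussed.
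\end{abstract}

\maketitle

Entangled states that are symmetric under exchange of the particles are resources for metrology and quantum networks. Their natural basis consists of the Dicke states $|D_N^k\rangle$, the equal superpositions of all configurations of $N$ qubits with $k$ excitations~\cite{Dicke}. The $W$ state is the case $k=1$. Dicke states can be generated by coupling all qubits to one bosonic mode at the same time~\cite{Hume,Linington,Ivanov,Lamata,Marvian}, as recently demonstrated with seven qubits~\cite{Zheng}. With all-to-all gates, they can also be synthesized exactly at cost $O(N)$~\cite{Huang}.

When the qubits sit in separate traps, it is more natural to let a bus visit each of them once. Zhang, Jia and Wei~\cite{ZJW} proposed to move a cavity along a string of ions, and found the trap positions that turn one photon into a $W$ state. Larger $k$ is harder, because the Rabi frequency depends on how many photons the earlier ions have absorbed. Equal couplings give Dicke states only with a limited probability~\cite{Mandilara}. The general sequential method~\cite{Schon} assumes a fully controllable bus, and its explicit circuits for Dicke states use $O(Nk)$ rotations~\cite{Raveh}, as does the standard circuit of Ref.~\cite{BE}. A digital bus that can do arithmetic needs polylogarithmically many gates per qubit~\cite{BCH}. Browne and Plenio~\cite{Browne} obtained every symmetric state with one transit per atom, but they need three-level atoms and two modes holding $N$ photons in total.

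Here, we keep the single mode and the two-level ions of Ref.~\cite{ZJW}, and load the cavity with only $k$ photons. We first find the asymptotically optimal performance when the trap positions are the only controls. We then show that phase switching gives every Dicke state at the same order of cost as the $W$ state. To our knowledge, both results are new.

As in Ref.~\cite{ZJW}, the transits do not overlap, and the ion inside the cavity is described by the resonant Jaynes-Cummings Hamiltonian
\begin{equation}
\hat H=\hbar\Omega(t)\big(e^{i\phi}\hat a\hat\sigma_++e^{-i\phi}\hat a^\dagger\hat\sigma_-\big).
\end{equation}
A \emph{pulse} is an interval of constant $\phi$, and its \emph{area} is $\int\Omega\,dt$. We label the ions by $m=N,N-1,\dots,1$ in the order of the visits. An ion in an antinode plane, at a distance $Y_m$ from the path of the cavity axis, receives the area
\begin{equation}
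\theta_m=\Theta e^{-Y_m^2/w^2},\qquad \Theta=\sqrt\pi\,w\Omega_0/v .
\end{equation}
Here $w$ is the waist, $\Omega_0$ the peak coupling and $v$ the velocity. Absorbing a factor $-i$ into $|e\rangle$, a transit with $\phi=0$ acts as
\begin{equation}
|g,r\rangle\to\cos(\theta_m\sqrt r)|g,r\rangle+\sin(\theta_m\sqrt r)|e,r-1\rangle .
\end{equation}
On the other hand, $|D_m^r\rangle=\sqrt{1-x}\,|g\rangle|D_{m-1}^r\rangle+\sqrt x\,|e\rangle|D_{m-1}^{r-1}\rangle$ with $x=r/m$. The \emph{ideal} transit is therefore
\begin{equation}\label{ideal}
|g,r\rangle\to\sqrt{1-x}\,|g,r\rangle+\sqrt x\,|e,r-1\rangle ,\qquad 0\le r\le m .
\end{equation}

Initially, all ions are in $|g\rangle$ and the cavity is in the Fock state $|k\rangle$. We take $1\le k\le N/2$, since a final flip of all ions gives the other Dicke states. We write
\begin{equation}
p=\frac kN,\qquad \sigma^2=p(1-p),\qquad \rho=\frac{k-1}{N-1},\qquad \varphi_0=\arcsin\sqrt p .
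\end{equation}
The fidelity $F$ is the squared overlap of the final state with $|D_N^k\rangle|0\rangle$. A \emph{plain pass} has $\phi=0$ and $0\le\theta_m\sqrt{\min(k,m)}\le\pi/2$, so that no component leading to the target is driven beyond a $\pi$ pulse. The solution of Ref.~\cite{ZJW} is of this kind. We shall prove two statements on plain passes.

(A) The areas
\begin{equation}\label{areas}
\theta_m=\frac{1}{\sqrt{c_m}}\arcsin\sqrt{\frac{c_m}{m}},\qquad c_m=1+(m-1)\rho,
\end{equation}
form a plain pass and give, for all $N$ and $k\le N/2$,
\begin{equation}\label{A}
F\ge\exp\Big[-\frac{5k(k-1)}{N(N-1)}\ln N\Big].
\end{equation}

(B) Uniformly for $1/\ln N\le p\le1/2$, the largest fidelity of a plain pass obeys
\begin{equation}\label{B}
-\ln F_{\max}=\alpha\ln N+O(p^2\sqrt{\ln N}),
\end{equation}
where
\begin{equation}\label{alpha}
\alpha=\tfrac12\Big[\sqrt{\gamma^2+(1-\gamma)^2}-\gamma\Big],\qquad \gamma=\varphi_0\cot\varphi_0 .
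\end{equation}
The areas (\ref{areas}) obey the same law.

Physically, the ideal transit corrects an excess of photons by raising the absorption probability with unit slope in $x$. A resonant transit has only the slope $\gamma<1$, and every decade of $m$ adds the same error. For small $p$ one has $\alpha=p^2/36+O(p^3)$. Hence (A) and (B) imply that $F_{\max}\to1$ if and only if $k\sqrt{\ln N}/N\to0$, and
\begin{equation}
F_{\max}\to e^{-c^2/36}\qquad\text{when}\quad k\sqrt{\ln N}/N\to c .
\end{equation}
Table~I shows that the decay is slow even at half filling.

For $k=1$, Eq.~(\ref{areas}) is the $W$-state solution of Ref.~\cite{ZJW}. For $N=4$ and $k=2$, the parameters of that work ($\Omega_0=2\pi\times14.8$~MHz, $w=10~\mu$m, $v=800$~m/s) give $Y_4,\dots,Y_1=11.45,\ 10.73,\ 9.55,\ 5.21~\mu$m. Adding the six amplitudes gives $F\approx0.97$.

\begin{table}[h]
\caption{The exponent in $F_{\max}=N^{-\alpha+o(1)}$, from Eq.~(\ref{alpha}).}
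\begin{tabular}{c|ccccc}
\hline
$p$ & $1/10$ & $1/5$ & $1/4$ & $1/3$ & $1/2$\\
\hline
$\gamma$ & \,0.965\, & \,0.927\, & \,0.907\, & \,0.870\, & \,0.785\,\\
$10^3\alpha$ & 0.313 & 1.42 & 2.38 & 4.80 & 14.4\\
\hline
\end{tabular}
\end{table}

To derive these statements, let $b_m=1$ if ion $m$ is excited and $b_m=0$ otherwise. Let $r_m$ be the photon number met by this ion, so that $r_N=k$ and $r_{m-1}=r_m-b_m$, and put $x_m=r_m/m$. Under the uniform distribution $P$ on strings with $k$ ones, $b_m=1$ has conditional probability $x_m$. Under the distribution $Q$ produced by the cavity, it has conditional probability
\begin{equation}
q_m(x_m)=\sin^2(\lambda_m\sqrt{x_m}),\qquad \lambda_m=\theta_m\sqrt m .
\end{equation}
All relevant amplitudes are nonnegative, so $\sqrt F=\sum\sqrt{PQ}$.

Let $D$ denote the relative entropy, and $d$ its binary version. With $R_*=\sqrt{PQ/F}$, every distribution $R$ on the strings satisfies $D(R\|P)+D(R\|Q)=2D(R\|R_*)-\ln F$. The chain rule then gives the Gibbs variational formula
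\begin{equation}\label{var}
-\ln F=\min_R\sum_{m=1}^NC_m,\qquad C_m=\mathbb E_R\big[d(s_m\|x_m)+d(s_m\|q_m)\big].
\end{equation}
Here $s_m$ is the conditional probability of $b_m=1$ under $R$, and the minimum is attained at $R_*$.

Firstly, we prove (A) by taking $R=P$. The last ion is exact, because $\theta_1=\pi/2$. For $m\ge2$ put $\xi_m=c_m/m\le3/4$. Then $q_m(\xi_m)=\xi_m$ and $1\le\lambda_m\le2\pi/(3\sqrt3)<\pi/2$. The function
\[
\frac{\sin^2\sqrt z}{z}=2\int_0^1(1-t)\cos(2t\sqrt z)\,dt
\]
has slope at most $1/3$ in modulus. Thus $|q_m-x|\le\lambda_m^4\,x|x-\xi_m|/3$. By concavity of the sine, $q_m(1-q_m)\ge x\sin^2(2\lambda_m)/4$ for $0\le x\le1$. Consequently,
\begin{equation}\label{chi}
d(x\|q_m)\le\frac{(x-q_m)^2}{q_m(1-q_m)}\le\frac{4\lambda_m^8}{9\sin^22\lambda_m}\,x(x-\xi_m)^2\le5x(x-\xi_m)^2 .
\end{equation}
Weighting by $x_m$ amounts to conditioning on $b_m=1$. Under this condition $r_m-1$ is hypergeometric, with mean $(m-1)\rho$ and variance at most $(m-1)\rho$. Therefore
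\begin{equation}\label{size}
\mathbb E_P\big[x_m(x_m-\xi_m)^2\big]\le p\rho/m .
\end{equation}
Summing over $2\le m\le N$ proves Eq.~(\ref{A}).

Secondly, we show that the areas (\ref{areas}) attain the law (\ref{B}). Let $\ell=\ln N$ and $M=\lceil e^{\sqrt\ell}\rceil$, and let $\tilde O$ hide powers of $\ell$. Such powers, which include those of $1/p$, are $o(m^{0.01})$ for $m\ge M$. We call $|x_m-p|\le m^{-0.45}$ the \emph{window}, and call ion $m$ \emph{matched} if $|q_m(p)-p|\le m^{-0.4}$.

In any plain pass $\lambda_m\sqrt p\le\pi/2$. Hence $q_m'$ and $q_m''$ are $\tilde O(1)$, and $q_m'(p)=\varphi\sin(2\varphi)/(2p)$ with $\varphi=\arcsin\sqrt{q_m(p)}$. For a matched ion, inside the window, this gives
\begin{equation}\label{lin}
q_m(x)=q_m(p)+\gamma(x-p)+\tilde O(m^{-0.85}).
\end{equation}
For the areas (\ref{areas}) we have $0\le\xi_m-p\le1/m$, so $q_m(p)=p+O(1/m)$. We also note that
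\begin{equation}\label{quad}
\alpha^2+\gamma\alpha=(1-\gamma)^2/4,\qquad 1-\gamma\ge p/3,\qquad \alpha=O(p^2).
\end{equation}

Set $\mu=(1+\gamma)/2+\alpha$, which lies in $[0.89,1]$. As the trial distribution $R$, take $s_m=p+\mu(x_m-p)$ if $m>M$ and $x_m$ is in the window, and $s_m=x_m$ otherwise. Then $\delta_m=r_m-pm$ satisfies
\[
\delta_{m-1}=(1-\mu_m/m)\delta_m-(b_m-s_m),\qquad \mu_m\in\{\mu,1\},\qquad\delta_N=0 .
\]
The numbers $W_m=(m+1)/(2\mu-1)$ obey $(1-\mu/m)^2W_m+1\le W_{m-1}$. Hoeffding's lemma~\cite{Hoeffding} and induction give $\mathbb E\cosh(t\delta_m)\le e^{t^2W_m/8}$. So the window is missed with probability at most $2e^{-cm^{0.1}}$ for some $c>0$, and $\mathbb E|x_m-p|=O(m^{-1/2})$. Since $s_m(1-s_m)\le\sigma^2+|x_m-p|$, the same induction gives
\begin{equation}\label{second}
\mathbb E\,\delta_m^2\le\big[\sigma^2+O(M^{-1/2})\big]W_m\qquad(m\ge M).
\end{equation}

Inside the window, the bracket in Eq.~(\ref{var}) equals
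\[
\frac{(\mu-1)^2+(\mu-\gamma)^2}{2\sigma^2}(x_m-p)^2+O(m^{-1.1})
=\frac{\alpha(2\mu-1)}{\sigma^2}(x_m-p)^2+O(m^{-1.1}).
\]
Outside it, the bracket is at most $5$ by Eq.~(\ref{chi}). Thus $\sum_{m>M}C_m\le\alpha\ell+O(M^{-0.1})$.

Given $r_M$, the last $M$ bits are uniformly distributed with filling $p'=r_M/M$. Put $\rho'=(r_M-1)/(M-1)$. The argument leading to Eq.~(\ref{size}) bounds their total cost by $5[p'^2\ln M+p'M(\rho'-\rho)^2]$. Now $\rho'-\rho=p'-p+O(1/M)$, while $\mathbb E(p'-p)^2=O(p/M)$ and $\mathbb E|p'-p|^3=O(M^{-3/2})$. The mean cost is therefore $O(p^2\sqrt\ell)$, as required.

Thirdly, we show that no plain pass does better. Take an optimal pass, and let all averages refer to $R_*$. By (A), $\sum C_m=-\ln F\le5p^2\ell$. The Cauchy-Schwarz inequality gives $R_*(E)\le\sqrt{P(E)/F}$ for any event $E$. By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, $P$ misses the window with probability at most $2e^{-2m^{0.1}}$. Hence, for $m\ge M$, $R_*$ misses it with a probability below every power of $1/N$. These events are negligible below, since every term is either nonnegative or bounded.

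Dropping the index $m$, put $h=\sqrt{xq}+\sqrt{(1-x)(1-q)}$ and $\omega=\sqrt{xq}/h$. Note that $\omega$ lies between $x$ and $q$. For bounded real $t$,
\begin{align}
d(s\|x)+d(s\|q)&=-2\ln h+2d(s\|\omega)\nonumber\\
&\ge-2\ln h+2ts-2\ln(1-\omega+\omega e^t)\nonumber\\
&=-2\ln h+2t(s-\omega)-\omega(1-\omega)t^2+O(|t|^3).\label{gibbs}
\end{align}
We choose $t=\alpha(x-\mathbb Ex)/\sigma^2$. It has mean zero and is $O(m^{-0.45})$ in the window.

For a matched ion, $-2\ln h=(x-q)^2/(4\sigma^2)+\tilde O(m^{-1.2})$ and $\omega=(x+q)/2+\tilde O(m^{-0.8})$. By Eqs.~(\ref{lin}) and (\ref{quad}), the terms of Eq.~(\ref{gibbs}) other than $2ts$ have mean at least
\[
\Big[\frac{(1-\gamma)^2}{4}-(1+\gamma)\alpha-\alpha^2\Big]\frac{\mathrm{Var}\,x}{\sigma^2}-O(m^{-1.1})
=-\frac{\alpha}{\sigma^2}\mathrm{Var}\,x-O(m^{-1.1}).
\]
For an unmatched ion, $|x-q|\ge m^{-0.4}/2$ throughout the window, and $-2\ln h\ge1-h^2\ge(x-q)^2$. Since $\mathbb Et=0$, we may replace $2t\omega$ by $2t(\omega-\mathbb Ex)$. This term and the terms in $t^2$ and $|t|^3$ are $O(m^{-0.45}|x-q|)$, so $-2\ln h$ dominates them. In both cases we obtain
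\begin{align}
C_m&\ge\frac{\alpha}{\sigma^2}\big[2\,\mathrm{Cov}(s_m,x_m)-\mathrm{Var}\,x_m\big]-O(m^{-1.1}),\label{low1}\\
C_m&\ge\frac{(1-\gamma)^2}{4\sigma^2}\mathrm{Var}\,x_m-O(m^{-1.1}),\label{low2}
\end{align}
where the second bound follows from the same estimates with $t=0$.

Now let $U_m=\mathrm{Var}(r_m)/(m+1)$, so that $U_N=0$ and $U_m=O(m^{0.1})$. Taking the variance of $r_{m-1}=r_m-b_m$ gives
\begin{equation}\label{tele}
2\,\mathrm{Cov}(s_m,x_m)-\mathrm{Var}\,x_m=\frac{\mathrm{Var}\,b_m}{m}+(1-m^{-2})U_m-U_{m-1}.
\end{equation}
Pinsker's inequality yields $|\mathrm{Var}\,b_m-\sigma^2|\le\sqrt{C_m}+O(m^{-0.45})$, and $\sum_{m>M}\sqrt{C_m}/m=O(\sqrt{\ell/M})$. Summing Eq.~(\ref{low1}) over $m>m_0$, for any $m_0\ge M$, we get
\begin{equation}
-\ln F\ge\alpha\big[\ln(N/m_0)-U_{m_0}/\sigma^2\big]-O(M^{-0.1}).
\end{equation}
Finally, Eq.~(\ref{low2}) and $\sum C_m\le5p^2\ell$ imply $\sum_{M<m\le M^2}U_m/(m\sigma^2)=O(\ell)$. Some $m_0$ in this range therefore has $U_{m_0}/\sigma^2=O(\sqrt\ell)$. Since also $\ln m_0=O(\sqrt\ell)$, statement (B) is proved.

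The limit (B) disappears if $\phi$ is switched during a transit, for example by brief Stark shifts of the ion. The cavity still moves uniformly and meets each ion once, and no measurement is made. We say that a pass \emph{transfers} a cavity state $\sum_nf_n|n\rangle$ if it produces $\sum_nf_n|D_N^n\rangle|0\rangle$, up to a global phase. Fix $a>0$ and $0<\eta<1$. With constants that depend only on $a$ and $\eta$, the following holds.

(C) A pass of $O(N\ln N)$ pulses, of total area $O(\sqrt N\ln N)$, transfers every state of at most $(1-\eta)N$ photons with infidelity at most $N^{-a}$.

(D) For each $p\le1/2$, a pass of $O(N)$ pulses, of total area $O(\sqrt N)$, transfers every state whose photon numbers lie within $N^{1-\eta}$ of $pN$ with infidelity at most $N^{-a}$. This includes every Dicke state.

We use quantum signal processing~\cite{Low,Gilyen}. Composite control of the Jaynes-Cummings ladder is well established~\cite{Mischuck,Fong,Majumdar}. The point here is that the ideal transit is a smooth function of the concentrated variable $r/m$, so the photon numbers need not be resolved one by one.

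In our notation, Theorems~3 and 5 of Ref.~\cite{Gilyen} state the following. Let $A$ and $B$ be real polynomials of degree at most $n$, with
\begin{equation}\label{qsp}
(1-z)A(z)^2+zB(z)^2\le1\qquad(0\le z\le1).
\end{equation}
Then $2n+1$ pulses of equal area $\tau$ and suitable phases map $|g,r\rangle$ to $\psi_g|g,r\rangle+\psi_e|e,r-1\rangle$, up to a phase independent of $r$, where
\[
\mathrm{Re}\,\psi_g=A(\sin^2u)\cos u,\qquad \mathrm{Re}\,\psi_e=B(\sin^2u)\sin u,\qquad u=\tau\sqrt r .
\]
The squared distance from the ideal result (\ref{ideal}) involves only these real parts:
\[
e_m(x)^2=2-2\big(\sqrt{1-x}\,\mathrm{Re}\,\psi_g+\sqrt x\,\mathrm{Re}\,\psi_e\big).
\]
Replacing the ideal transits by the actual ones, one at a time, changes the final state in norm by at most
\begin{equation}\label{hybrid}
\sum_m\big[\mathbb E\,e_m(x_m)^2\big]^{1/2}.
\end{equation}
The average refers to the ideal pass, where $r_m$ is a mixture of hypergeometric variables with weights $|f_n|^2$. Three kinds of transit are needed.

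The first is exact and uses $O(m)$ pulses of total area $O(\sqrt m)$. Take $\tau=1/\sqrt m$. The nodes $\pm u_r=\pm\sqrt{r/m}$, $0\le r\le m$, are separated by at least $1/(2m)$ modulo $\pi$. By Proposition~2.1 of Ref.~\cite{Candes}, if $n\ge128$ and the nodes are separated by at least $2\pi/n$, any unimodular values on them are interpolated by some $S(u)=\sum_{|j|\le n}S_je^{2iju}$ with $|S|\le1$. We take $n=\max(128,13m)$ and prescribe
\[
S(\pm u_r)=\exp[\pm i(\arcsin u_r-u_r)].
\]
Replacing $S(u)$ by $[S(u)+\overline{S(-u)}]/2$ makes the coefficients real and keeps these properties. Then $e^{iu}S(u)=A(\sin^2u)\cos u+iB(\sin^2u)\sin u$ defines polynomials that satisfy Eq.~(\ref{qsp}) and give $e_m=0$.

The second transit uses $O(\ln N)$ pulses and is accurate for $x\le x_1$, for any fixed $x_1<1$. Again take $\tau=1/\sqrt m$, so that $z=\sin^2\sqrt x$. The ideal functions are
\begin{equation}
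A_*(z)=\sqrt{\frac{1-\arcsin^2\sqrt z}{1-z}},\qquad B_*(z)=\frac{\arcsin\sqrt z}{\sqrt z}.
\end{equation}
They satisfy Eq.~(\ref{qsp}) with equality. They are analytic for $|z|<\sin^21$, because $\arcsin^2\sqrt z$ has nonnegative Taylor coefficients.

Fix $z_1=\sin^2\sqrt{x_1}<z_2<\sin^21$. For large $n$, the Taylor polynomials of degree $n$ at the origin err by at most $e^{-cn}$ on $[0,z_2]$, and are bounded by $e^{Cn}$ on $[0,1]$. Multiply both by $(1+e^{-cn})^{-1}$ and by the polynomial
\[
\sum_{j\le J(z_1+z_2)/2}\binom Jj z^j(1-z)^{J-j}.
\]
This polynomial lies in $[0,1]$ for $0\le z\le1$. By Hoeffding's inequality, it is within $e^{-J(z_2-z_1)^2/2}$ of one on $[0,z_1]$ and of zero on $[z_2,1]$. Taking $J$ to be a large multiple of $n$ ensures Eq.~(\ref{qsp}) and $e_m^2=O(e^{-cn})$ for $x\le x_1$. With $n=O(\ln N)$, this is any desired inverse power of $N$.

For (C), take $x_1=1-\eta/2$. Use the second transit for $m>C_0\ln N$, and the exact one for the remaining ions. Since $x_m>x_1$ has probability at most $e^{-m\eta^2/2}$, the sum (\ref{hybrid}) is below $N^{-a/2}$ when $C_0$ and $n/\ln N$ are large enough. The pulse count is $O(N\ln N)$, and the area is $O(\ln N)\sum_mm^{-1/2}=O(\sqrt N\ln N)$.

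The third transit uses a bounded number of pulses. Fix an even $n$, and let $A_n$ and $B_n$ be the Taylor polynomials of degree $n-1$ of $A_*$ and $B_*$ at $z_0=\sin^2\sqrt p$. The polynomial $(1-z)A_n^2+zB_n^2-1$ is divisible by $(z-z_0)^n$, and its coefficients are bounded uniformly for $p\le1/2$. It is therefore at most $J(z-z_0)^n$ on $[0,1]$, for an integer $J$ that depends only on $n$. The polynomials
\begin{equation}
(A,B)=\big[1-(z-z_0)^n\big]^J(A_n,B_n)
\end{equation}
satisfy Eq.~(\ref{qsp}), since $(1+Jy)(1-y)^{2J}\le1$ for $0\le y\le1$. They agree with $(A_*,B_*)$ up to $O((z-z_0)^n)$ near $z_0$, and $e_m\le2$ everywhere. As $|z-z_0|\le|x-p|$, we have $e_m^2=O((x-p)^n)$ on all of $[0,1]$.

For (D), use the third transit for $m>\sqrt N$, and treat the last $\sqrt N$ ions as in (C) with $x_1=3/4$. Hoeffding's inequality gives $\mathbb E(x_m-p)^n=O(m^{-n/2}+N^{-\eta n})$. The first group thus contributes $O(N^{1-n/8}+N^{1-\eta n/2})$ to the sum (\ref{hybrid}), which is small enough for a large constant $n$. It uses $O(N)$ pulses of total area $O(\sqrt N)$. The last group adds only $O(\sqrt N\ln N)$ pulses of total area $O(N^{1/4}\ln N)$. In both (C) and (D), the finitely many small $N$ are covered by exact transits.

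Both orders in (D) are optimal for a Dicke state prepared from $|k\rangle$. If $1-F\le N^{-3}$ and $N\ge4$, each ion must be excited with probability at least $p-N^{-3/2}\ge p/2$. An ion of total area $\theta_m$ is excited with probability at most $k\theta_m^2$. Thus at least $N$ pulses, of total area at least $\sqrt{N/2}$, are necessary.

Statement (C) also yields every pure symmetric state. Averaged over collective rotations, the weight of such a state on each Dicke state is $1/(N+1)$, by Schur's lemma. Some rotated copy therefore has weight at most $\eta+1/N$ above $(1-\eta)N$ excitations. We load its normalized truncation into the cavity, which takes $O(N)$ steps by the method of Law and Eberly~\cite{Law}. We then transfer it and undo the rotation by one carrier pulse on all ions. The fidelity is at least $1-\eta-o(1)$.

For Dicke states there is also a short explicit sequence. Let $p\ge1/\ln N$. Give each ion $m>N^{1/3}$ four pulses with
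\begin{equation}\label{four}
\text{areas}\ \ \frac{(\varphi_0,\ \pi,\ 2\pi,\ \pi)}{\sqrt{pm}},\qquad
\text{phases}\ \ (0,\ \chi,\ -\chi,\ \chi),\qquad
\cos\chi=\frac{\tan\varphi_0-\varphi_0}{4\pi},
\end{equation}
and treat the other ions exactly. This takes $4N+O(N^{2/3})$ pulses. The pattern is Wimperis's passband sequence~\cite{Wimperis}, with the phase chosen to supply the missing slope instead of cancelling it.

To see that it works, write $\sqrt{x/p}=1+\epsilon$. The last three pulses reduce to a symmetric product of rotations with mixing angles $\pi\epsilon$, $2\pi\epsilon$ and $\pi\epsilon$. Up to $O(|\epsilon|^3)$ in norm, this product is a pulse of phase zero and mixing angle $4\pi\epsilon\cos\chi$. The whole transit is then, to the same accuracy, a real rotation with mixing angle
\[
\varphi_0+\epsilon\tan\varphi_0=\arcsin\sqrt x+O(\epsilon^2).
\]
Consider an auxiliary pass that applies exactly this real rotation when $m>N^{1/3}$ and $|x_m-p|\le\ell/\sqrt m$, and the ideal transit otherwise. Equation~(\ref{var}) with $R=P$ bounds its infidelity by $\sum_{m>N^{1/3}}\tilde O(m^{-2})=\tilde O(N^{-1/3})$.

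Now project onto the strings with $|x_m-p|\le\ell/\sqrt m$ for all $m>N^{1/3}$. By Hoeffding's inequality, these carry all but $2Ne^{-2\ell^2}$ of the target weight. The projected actual and auxiliary states differ in norm by at most $\sum_{m>N^{1/3}}\tilde O(m^{-3/2})=\tilde O(N^{-1/6})$. Hence $1-F=\tilde O(N^{-1/6})$. For $p<1/\ln N$, the plain pass already gives $1-F\le5/\ln N$. So $(4+o(1))N$ pulses give $F\to1$ uniformly in $k$.

In practice, errors in the positions and in the velocity change the areas. Suppose that each area in Eq.~(\ref{areas}) has a relative error of at most $\zeta\le0.1$. For $m\ge2$, $\lambda_m$ stays between $0.9$ and $1.34$, and $q_m(x)$ changes by $O(\zeta x)$. Equation~(\ref{chi}) becomes $d=O(x(x-\xi_m)^2+\zeta^2x)$, and the last ion contributes $O(\zeta^2x)$. Since $\sum_m\mathbb E_Px_m=k$,
\begin{equation}
-\ln F=O\big(p\rho\ln N+k\zeta^2\big).
\end{equation}
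The precision needed by the plain pass is thus set by $k$ and does not grow with $N$.

In addition, let $\kappa$ and $\Gamma$ be the decay rates of the cavity and of the ions. Without decay, the system contains exactly $k$ excitations throughout the pass. By Duhamel's formula, decay during a time $T$ then lowers the fidelity by at most $kT\max(\kappa,\Gamma)$. This is not small for the optical transition considered in Ref.~\cite{ZJW}, where $\Gamma T\approx2.7$ for ten ions. Long-lived levels, for instance with a Raman coupling, would be needed. The passes (C) and (D) also require $\Theta$ to grow as $\sqrt{\ln N}$, to accommodate their largest single-ion area. Their constants have not been optimized, and the plain pass may well be preferable for short strings.

In conclusion, we have extended the moving cavity bus from $W$ states to Dicke states of every filling. With the trap positions as the only controls, and no ion driven beyond a $\pi$ pulse, high fidelity is possible exactly below the scale $k\sim N/\sqrt{\ln N}$. Above this scale, the optimal fidelity follows Eq.~(\ref{B}). Phase switching removes the limit at an optimal order of cost, and a logarithmic overhead gives arbitrary symmetric states. The best fidelity of unswitched passes with larger areas remains an open question.

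\end{document}
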